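\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\gev{\,{\rm GeV}}
\newcommand\mev{\,{\rm MeV}}
\newcommand\fb{\,{\rm fb}}
\newcommand\pb{\,{\rm pb}}
\newcommand\CB{{\cal B}}
\newcommand\CC{{\cal C}}
\newcommand\CO{{\cal O}}

\begin{document}

\title{\Large\bf Higgs self-couplings at nonzero momentum and di-Higgs
resonances in Gildener-Weinberg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Gildener-Weinberg (GW) models the self-couplings of the $125\gev$ Higgs
boson $H$ first appear at one loop. At zero momentum they are the same in every
model, and it has been inferred that all these models have the same small
di-Higgs cross section. We determine how far this is true. For an arbitrary
scalar sector, in the gaugeless limit, we calculate the one-loop amplitude for
any scalar of virtuality $s$ to go to $HH$. A single function gives all the
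scalar-loop contributions. We prove that $N$ new real scalars shift the triple
coupling from $5/3$ of its Standard Model value by at most
$0.0067\,N(\sqrt s/400\gev)^4$, whatever their masses, and that the constant is
optimal. Below their pair threshold they raise the triple coupling and lower
the quartic one, for which we give two-sided bounds on the whole Dalitz plot.
The amplitude for a new scalar to decay to $HH$ arises at the same order, and
it is not universal. In the two-doublet model we also calculate the decays of
the heavy $CP$-even scalar $H'$ to $WW$ and $ZZ$. For $M_A=M_{H^\pm}$,
$280\le M_{H'}\le346\gev$ and every $\tan\beta\le0.5$ allowed by unitarity, the
leading-order results are $B(H'\to b\bar b)<2\%$ and
$\sigma(pp\to H'\to HH)>26\fb$ at 13~TeV. The resonance alone then exceeds the
$15$--$20\fb$ previously predicted for all GW models.
\end{abstract}

\section*{I. Synopsis}

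Section~II sets up the GW mechanism~\cite{GW,CW} for an arbitrary scalar
sector. The mass of $H$ is a one-loop effect, and its measured value imposes a
sum rule on the $N$ new real scalars~\cite{LP,HKO,LS},
\begin{equation}\label{eq:sum}
\Sigma\equiv\Big(\sum_{b=1}^N M_b^4\Big)^{1/4}=540\gev .
\end{equation}
The one-loop effective potential gives triple and quartic couplings that are
$\kappa_\lambda=5/3$ and $\mu_\lambda=11/3$ times those of the Standard Model
(SM)~\cite{Chway,ES,HKO}. Lane and Pilon~\cite{LanePilon} calculated these
couplings in the two-doublet model of Lee and Pilaftsis (GW-2HDM). They
concluded that $\sigma(pp\to HH)\simeq15$--$20\fb$ in all GW models, too small
for the LHC. That conclusion needs two things to be negligible: the momentum
dependence of the vertex, and the exchange of the new scalars in the $s$
channel. Neither is of higher order in the loop expansion.

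Several papers bear on this. Fujitani and Sumino~\cite{FS} calculated the
momentum-dependent $HHH$ vertex for $N$ degenerate singlets, and showed that
singlet loops of any masses have no term linear in $s$. Braathen, Kanemura and
Shimoda~\cite{BKS} found the two-loop corrections at zero momentum.
Slavich~\cite{Slavich} showed that the potential used in
Refs.~\cite{LP,LanePilon,EL} omits the scalar-loop contribution to $H$--$H'$
mixing, and he calculated the correct one-loop mass matrices of the GW-2HDM.
Baouche and Ahriche~\cite{BA} included both $s$-channel scalars in a numerical
study of the scale-invariant 2HDM based on the effective potential, and
reported a reduced di-Higgs rate. Loop-induced $H'HH$ couplings in the ordinary
2HDM are studied in Refs.~\cite{HMRW,DGS}, and one-loop triple couplings of a
given model can be evaluated numerically~\cite{anyHH}.

In Sec.~III we obtain the $HHH$ vertex and all the $X_aHH$ vertices, where
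$X_a$ is any new scalar, in closed form for every GW model. They are
Eqs.~(\ref{eq:main1},\ref{eq:main2}). The first extends the formula of
Ref.~\cite{FS} to any spectrum. The second shows that the same loop function
controls the resonances. We then prove an optimal bound on the model dependence
of the triple coupling at all energies, Eq.~(\ref{eq:bound3}), and bounds on
that of the quartic coupling below threshold, Eq.~(\ref{eq:bound4}). To our
knowledge Eq.~(\ref{eq:main2}) and these bounds are new.

Section~IV applies the results to the LHC. We add the amplitudes for
$H'\to WW,ZZ$ in the GW-2HDM and bound the branching ratios of $H'$ over a
whole region of parameters. The boson-pair modes, which Refs.~\cite{LanePilon,EL}
expected to be unobservable, are dominant there.

\section*{II. The General Model and the Two-Doublet Model}

By a GW model we mean the following. The gauge group is that of the SM, and the
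top quark is the only heavy fermion. The tree potential $V_0$ is purely quartic
and has a flat minimum along a ray in the space of the doublets. On that ray the
only massless scalars are $H$ and the Goldstone bosons $w^\pm,z$. The other
scalars may belong to any representations.

We set the electroweak gauge couplings and the light fermion masses to zero in
loops. The $W$ and $Z$ loops thus omitted supply $0.6\%$ of $M_H^2$. We work to
leading order in the loop expansion with $s$ of the order of the heavy squared
masses. Since $M_H^2$ is itself of one-loop order, on-shell $H$ legs are
light-like inside loop integrals. The inputs are $v=246\gev$, $M_H=125\gev$ and
$m_t=173\gev$.

Choose the basis in which the ray lies in one doublet,
$\Phi=(w^+,(\phi+iz)/\sqrt2)$ with $\phi=v+H$, and let $X_a$ be the remaining
real mass eigenstates. Scaling and $SU(2)$ carry the ray into every value of
$\Phi$. Hence $V_0$ and its gradient vanish at $X=0$ for all $\Phi$, and $V_0$
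is at least quadratic in the $X_a$. This is the vanishing of tree couplings
noted in Ref.~\cite{LanePilon}. For $w^\pm=z=0$,
\begin{equation}\label{eq:V0}
V_0=\frac{\phi^2}{2v^2}\sum_aM_a^2X_a^2
+\frac{\phi}{6v}\sum_{abc}t_{abc}X_aX_bX_c+\CO(X^4).
\end{equation}
The top quark couples as $-(m_t/v)(\phi+\sum_a\zeta_aX_a)\,\bar tt$. A
pseudoscalar coupling of $X_a$ does not affect the vertices calculated here,
which have too few independent momenta to form a parity-odd invariant.

In a background field the light--light block of the Hessian of $V_0$ is
$\CO(X^2)$ and the light--heavy block is $\CO(X)$. So, in a one-loop graph with
at most one external $X_a$, the only scalars in the loop are the heavy ones.

Let the index $I$ stand for $H$ or for any $a$, and put $t_{Hbb}=2M_b^2/v$ and
$\zeta_H=1$. Our results involve only the masses and the weights
\begin{equation}\label{eq:weights}
\omega_{Ib}=\frac{M_b^2\,t_{Ibb}}{16\pi^2v},\qquad
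\omega_{It}=-\frac{3m_t^4\,\zeta_I}{2\pi^2v^2},\qquad
\Omega_I=\sum_b\omega_{Ib}+\omega_{It}
=\frac{\partial_I\,{\rm Str}\,M^4}{32\pi^2v}.
\end{equation}
The equation $\Omega_H=M_H^2$ is the GW mass formula, and it gives
Eq.~(\ref{eq:sum}). The Coleman-Weinberg potential
$V_1={\rm Str}[M^4(\ln(M^2/\mu^2)-3/2)]/64\pi^2$, with its minimum at $\phi=v$,
is
\begin{equation}\label{eq:V1}
V_1=\frac{M_H^2\phi^4}{8v^2}\Big(\ln\frac{\phi^2}{v^2}-\frac12\Big)
+\sum_aX_aU_a(\phi)+\CO(X^2),\qquad
U_a=\frac{\phi^3}{v^3}\Big(u_a+\frac{v\Omega_a}{2}\ln\frac{\phi^2}{v^2}\Big).
\end{equation}
The constants $u_a$ depend on the renormalization scheme and will cancel. They
induce $\langle X_a\rangle=-u_a/M_a^2$. The $X_a$--$H$ self-energy at zero
momentum, including this shift, is
\begin{equation}\label{eq:Pi}
\Pi_a=U_a'(v)+2M_a^2\langle X_a\rangle/v=u_a/v+\Omega_a .
\end{equation}
Rotating the axes so that one points along the shifted vacuum removes $u_a/v$.
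Thus $\Omega_a/M_a^2$ is the angle of misalignment.

In the GW-2HDM the second doublet is $\Phi'=(C_1+iC_2,\,H'+iA)/\sqrt2$, with
$H^+=(C_1+iC_2)/\sqrt2$. The potential can be written~\cite{EL}
\begin{align}\label{eq:2hdm}
V_0=\frac{2}{v^2}\Big\{&M_{H'}^2\big[{\rm Re}\,\Phi^\dagger\Phi'
+\Phi'^\dagger\Phi'\cot2\beta\big]^2
+M_A^2\big[{\rm Im}\,\Phi^\dagger\Phi'\big]^2\nonumber\\
&+M_{H^\pm}^2\big[(\Phi^\dagger\Phi)(\Phi'^\dagger\Phi')
-|\Phi^\dagger\Phi'|^2\big]\Big\}.
\end{align}
As in Ref.~\cite{LanePilon}, all fermions couple to
$\Phi_1=\Phi\cos\beta-\Phi'\sin\beta$, so $\zeta_{H'}=-\tan\beta$. The matrix
$t_{H'bc}$ is diagonal, with $t_{H'bb}=2k_bM_{H'}^2\cot2\beta/v$ and
$k_b=(3,1,1,1)$ for $b=(H',A,C_1,C_2)$. Therefore
\begin{equation}\label{eq:w2}
\omega_{H'b}=\frac{k_bM_b^2M_{H'}^2\cot2\beta}{8\pi^2v^2},\qquad
\omega_{H't}=\frac{3m_t^4\tan\beta}{2\pi^2v^2}.
\end{equation}
Their sum agrees with the mixing term in Eq.~(17) of Ref.~\cite{Slavich}, whose
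conventions differ by $\beta\to\pi/2-\beta$ and the sign of $H'$. The potential
used in Ref.~\cite{LanePilon} amounts to setting $\omega_{H'b}=0$.

\section*{III. Triple and Quartic Vertices at Nonzero Momentum}

We denote by $\lambda$ a full vertex, so that in the SM
$\lambda_{HHH}=3M_H^2/v$ and $\lambda_{HHHH}=3M_H^2/v^2$. For a loop particle of
mass $M$ define $\xi=4\tau=s/M^2$, $\tau=\sin^2\alpha$ and
$c_n=(n!)^2/(2n+1)!$. The standard subtracted bubble and the triangle with two
light-like legs are
\begin{equation}\label{eq:BT}
\CB=2-2\alpha\cot\alpha=\sum_{n\ge1}\frac{c_n}{n}\,\xi^n,\qquad
T=\frac{\alpha^2}{\tau}=\sum_{n\ge0}\frac{c_n}{n+1}\,\xi^n .
\end{equation}
The series hold for $\tau\le1$. Above threshold, $\tau=\cosh^2y$ and
$\alpha=\pi/2+iy$ with $y>0$. The combination that appears is
\begin{equation}\label{eq:G}
G(\tau)=2(T-1)-\CB=\frac{2\alpha^2}{\sin^2\alpha}+2\alpha\cot\alpha-4
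=\sum_{n\ge2}\frac{n-1}{n(n+1)}\,c_n\xi^n .
\end{equation}
Write $G_b=G(s/4M_b^2)$, and $G_t=G-\alpha^2$ evaluated at $\tau=s/4m_t^2$.
Then, in {\em any} GW model, the one-loop vertices with two on-shell Higgs
bosons are
\begin{align}
v\,\lambda_{HHH}(s)&=\sum_b\omega_{Hb}\,(5+G_b)+\omega_{Ht}\,(5+G_t),
\label{eq:main1}\\
v\,\lambda_{aHH}(s)&=\sum_b\omega_{ab}\,(1+G_b)+\omega_{at}\,(1+G_t).
\label{eq:main2}
\end{align}
To derive them we find (i)~their values at $s=0$, and then the $s$-dependence
from (ii)~scalar loops and (iii)~top loops.

\medskip\noindent
(i)~There are no tree couplings $X_aH^2$ or $X_aH^3$, so no reducible graph
contributes to $HHH$ or $HHHH$ at one loop. Equation~(\ref{eq:V1}) gives
$5M_H^2/v$ and $11M_H^2/v^2$ for them. Two kinds of reducible graph contribute
to $X_aHH$. In one, $\langle X_a\rangle$ is inserted in the tree vertex
$X_a^2H^2$. In the other, $X_a$ emits one $H$ through the tree vertex $X_a^2H$
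and then mixes into the second. The mixing occurs on a light-like leg, so
neither graph depends on $s$. Mixing on the incoming leg multiplies a vanishing
tree vertex. Using $U_a''(v)=(6u_a+5v\Omega_a)/v^2$ and Eq.~(\ref{eq:Pi}),
\begin{equation}
\lambda_{aHH}(0)=U_a''(v)+\frac{2M_a^2}{v^2}\langle X_a\rangle
-2\cdot\frac{2M_a^2}{v}\cdot\frac{\Pi_a}{M_a^2}=\frac{\Omega_a}{v}.
\end{equation}

\medskip\noindent
(ii)~Take a background $\phi(x)=v(1+h(x))$ with $X=0$. By Eq.~(\ref{eq:V0}), the
scalar loops contribute
\begin{equation}\label{eq:source}
\frac12(1+h)\sum_bt_{Ibb}\,\langle X_b^2(x)\rangle
\end{equation}
to minus the derivative of the effective action with respect to the field $I$.
The form is the same for $I=H$ and $I=a$. This is why one function appears in
both vertices. Each $X_b$ propagates with squared mass $M_b^2(1+\delta)$, where
$\delta=2h+h^2$. With $L=\ln(M_b^2/\mu^2)$, its expansion in $\delta$ is
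\begin{equation}\label{eq:j}
j\equiv\frac{16\pi^2}{M_b^2}\langle X_b^2\rangle
=L-1+(L-\CB)\,\delta+\frac12T\,\delta\delta+\frac16D\,\delta\delta\delta+\cdots.
\end{equation}
The bubble $\CB$, triangle $T$ and box $D$ are evaluated at the momenta carried
by the factors of $\delta$. At zero momentum $\CB=0$, $T=1$ and $D=-1$, which
reproduces $(1+\delta)(L-1+\ln(1+\delta))$.

Let $h$ be a sum of light-like plane waves $h_i$. The coefficient of $h_1$ in
$j$ is $2L$, and that of $h_1h_2$ is $2(L-\CB)+4T=2L+4+2G$. The $s$-dependent
part of the $h_1h_2$ term in $(1+h)j$ is therefore $2G$. Inserting it in
Eq.~(\ref{eq:source}) and dividing by $v^2$ gives $\sum_b\omega_{Ib}G_b/v$.

\medskip\noindent
(iii)~Label the top loop momenta $k_1,k_2,k_3$, with $(k_1-k_3)^2=s$. The Dirac
trace is
\[
4m_t\big(k_1\!\cdot k_2+k_2\!\cdot k_3+k_1\!\cdot k_3+m_t^2\big)
=4m_t\Big[\sum_i(k_i^2-m_t^2)+4m_t^2-\frac s2\Big].
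\]
It reduces the graph to the scalar integrals $B_0(s)=\CB-L$ and $C_0=-T/2m_t^2$:
\begin{equation}\label{eq:top}
-\frac{\omega_{It}}{v}\Big[B_0(s)+2B_0(0)+\Big(4m_t^2-\frac s2\Big)C_0\Big]
=\frac{\omega_{It}}{v}\,\big(3L+2+G_t\big).
\end{equation}
The normalization is fixed by the coefficient of $L=\ln(m_t^2/\mu^2)$ in the
third derivative of $V_1$. This completes the derivation. For degenerate
singlets, the $s$-dependence of Eq.~(\ref{eq:main1}) agrees with Eqs.~(8,9) of
Ref.~\cite{FS}.

\medskip
We now bound the model dependence of the triple coupling. With
$K=8\pi^2v^2M_H^2$, Eq.~(\ref{eq:main1}) reads
\begin{equation}
\kappa_\lambda(s)=\frac53-0.048\,G_t+\delta\kappa(s),\qquad
\delta\kappa(s)=\frac1{3K}\sum_bM_b^4\,G_b .
\end{equation}
Only $\delta\kappa$ depends on the model. Let $g=G(1)=\pi^2/2-4=0.9348$. For
every spectrum and every $s>0$,
\begin{equation}\label{eq:bound3}
|\delta\kappa(s)|\le\frac{g\,N s^2}{48K}
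=0.0067\,N\Big(\frac{\sqrt s}{400\gev}\Big)^4 .
\end{equation}
Equality holds when all $M_b=\sqrt s/2$. That happens in the $O(N)$ singlet
model at $\sqrt s=2\Sigma N^{-1/4}$, so the constant cannot be lowered for
any~$N$. Below the lightest pair threshold we also have
\begin{equation}\label{eq:below}
\frac{Ns^2}{540K}\le\delta\kappa(s)\le\frac{g\,\Sigma^4}{3K}<0.36 .
\end{equation}
A mass-independent $s^2$ term that counts scalars is familiar from the dilaton
effective action~\cite{KS}. Equation~(\ref{eq:bound3}) shows that a
mass-independent bound of this form holds at all energies.

The Taylor coefficients of $G$ are positive. Hence
$\xi^2/180\le G\le g\tau^2$ for $\tau\le1$, which gives Eq.~(\ref{eq:below}).
Since $M_b^4\tau_b^2=s^2/16$, Eq.~(\ref{eq:bound3}) follows if $|G|\le g\tau^2$
above threshold too. There, put $u=\tau-1=\sinh^2y$ and
$r=\sinh y\cosh y=\sqrt{u(1+u)}$. Equation~(\ref{eq:G}) becomes
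\begin{equation}
\tau G=g-4u+2y(r-y)+i\pi(2y-r).
\end{equation}
From $\tanh y\le y\le r$ we get $|2y-r|\le r$ and
$0\le2y(r-y)\le2r(r-\tanh y)=2u^2$. So, for some $0\le\epsilon\le1$,
\[
\tau^2|G|^2\le(g-4u+2\epsilon u^2)^2+\pi^2u(1+u).
\]
The right side is convex in $\epsilon$, so we need only compare it with
$g^2(1+u)^6$ at the endpoints. The amount by which $g^2(1+u)^6$ exceeds it is at
least
\[
u\,(2.85-12.77u+17.47u^2)\quad(\epsilon=0),\qquad
u\,(2.85-16.51u+33.47u^2)\quad(\epsilon=1),
\]
where we have dropped positive terms of order $u^4$ and higher. Both quadratics
have negative discriminant. This proves Eq.~(\ref{eq:bound3}).

\medskip
Next consider $H^*\to HHH$. Let $\eta_1,\eta_2,\eta_3\ge0$ be the squared
invariant masses of the three Higgs pairs in units of $M_b^2$, so that
$\eta_1+\eta_2+\eta_3=\xi$. The coefficient of $h_1h_2h_3$ in $(1+h)j$ gives
\begin{align}
\mu_\lambda&=\frac{11}{3}+\delta\mu_t+\frac1{3K}\sum_bM_b^4\,F_b,\label{eq:mu}\\
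F&=\sum_{i=1}^3\Big[G(\eta_i/4)+2\big(T(\eta_i,\xi)-1\big)\Big]+4(D+1).
\label{eq:F}
\end{align}
Here $\delta\mu_t$ is the momentum dependence of the SM top box, common to all
models. The triangle with one light-like leg and the symmetrized box are
integrals over the Feynman simplex:
\begin{align}
T(\eta,\xi)&=\int\frac{2\,d^2x}{1-x_3(\eta x_2+\xi x_1)}
=\sum_{n\ge0}\frac{c_n}{n+1}\sum_{k=0}^n\eta^k\xi^{n-k},\label{eq:T2}\\
D&=-\sum_{i<l}\int\frac{2\,d^3x}{(1-\eta_ix_1x_3-\eta_lx_2x_4-\xi x_1x_4)^2}
\nonumber\\
&=-\sum_{n\ge0}\frac{c_n}{2n+3}\sum_{i<l}\;\sum_{p+q\le n}
\frac{(n-p)!\,(n-q)!}{n!\,(n-p-q)!}\,\eta_i^p\eta_l^q\xi^{n-p-q}.\label{eq:D}
\end{align}
The series follow from the multinomial theorem and the Dirichlet integral.
For $\tau<1$, at every point of the Dalitz plot,
\begin{equation}\label{eq:bound4}
G(\tau)-2\tau G'(\tau)\;\le\;F\;\le\;-\frac{7}{540}\,\xi^2 .
\end{equation}
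Thus, below the lightest threshold, the new scalars lower $\mu_\lambda$ by at
least $7Ns^2/1620K$. The left bound is attained at the corners of the plot,
where one Higgs boson is soft. The constant on the right is approached at its
center as $\xi\to0$.

To prove this, write $F=\sum_nc_nf_n$, with $f_n$ homogeneous of degree $n$, and
let $s_k=\sum_i\eta_i^k$. In the $n$th term of Eq.~(\ref{eq:D}), the monomials
with $p=0$ or $q=0$ add up to $5\xi^n+2\sum_{k=2}^ns_k\xi^{n-k}$. Call the rest
$R_n\ge0$. Collecting terms in Eq.~(\ref{eq:F}) gives $f_1=0$ and, for $n\ge2$,
\begin{equation}\label{eq:fn}
-(2n+3)f_n=\frac{4(n-1)}{n+1}\,\xi^n+\sum_{k=2}^n\gamma_{nk}\,s_k\,\xi^{n-k}+4R_n,
\end{equation}
where
\[
\gamma_{nk}=\frac{4n+2}{n+1}\quad(k<n),\qquad
\gamma_{nn}=\frac{2n^2+n+3}{n(n+1)} .
\]
Every $f_n$ with $n\ge2$ is therefore negative. The first is
$c_2f_2=-(2\xi^2+s_2)/180$, and $s_2\ge\xi^2/3$. This gives the right bound.

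For the left bound, the factorial ratio in Eq.~(\ref{eq:D}) equals
$\binom{n-p}{q}/\binom nq\le1$. In $\xi^k-s_k$, a monomial $\eta_i^p\eta_l^q$
with $p,q\ge1$ and $p+q=k$ has coefficient $\binom kp\ge k$. Hence
\[
R_n\le\sum_{k=2}^n\frac1k\,(\xi^k-s_k)\,\xi^{n-k}.
\]
Because $\gamma_{nk}\ge4/k$, the right side of Eq.~(\ref{eq:fn}) is largest when
$s_k=\xi^k$ and $R_n=0$, that is, at a corner. There
$f_n=(1-2n)(n-1)\xi^n/[n(n+1)]$, and the series sums to $G-2\tau G'$.

\medskip
The resonant vertex (\ref{eq:main2}) is not fixed by the masses, but unitarity
and the sum rule limit it. At high energy the $s$-wave amplitude from $X_aH$ to
the normalized state $X_bX_b$ is $-t_{abb}/(16\sqrt2\,\pi v)$. If the
eigenvalues of the tree $s$-wave matrix obey $|a_0|\le1/2$, then
$\sum_bt_{abb}^2\le128\pi^2v^2$. By the Schwarz inequality, the scalar-loop part
of $|\lambda_{aHH}(s)|$ is at most
\begin{equation}
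\frac{\Sigma^2}{\sqrt2\,\pi v}\,\max_b|1+G_b|\simeq270\gev\times\max_b|1+G_b| .
\end{equation}
For comparison, $\lambda_{HHH}(0)=318\gev$.

\section*{IV. Searching for the Resonances at the LHC}

In the top-triangle contribution to $gg\to HH$, the SM factor
$3M_H^2/[v(s-M_H^2)]$ is replaced by
\begin{equation}\label{eq:schannel}
\frac{\lambda_{HHH}(s)}{s-M_H^2}
+\sum_a\frac{\zeta_a\,\lambda_{aHH}(s)}{s-M_a^2+iM_a\Gamma_a}.
\end{equation}
If the new scalars are colorless and do not couple to quarks, only the first
term survives. Their other effect at this order is a constant rescaling of the
top coupling of $H$. For such models Eq.~(\ref{eq:bound3}) justifies the use of
zero-momentum couplings when $N$ is small. At $\sqrt s=400\gev$ and $N\le4$,
$|\delta\kappa|<0.03$, which is less than the two-loop shifts of
Ref.~\cite{BKS}.

If some $\zeta_a\ne0$, the second term is of the same order as the first and has
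a pole. There are then further nonresonant terms, such as two-loop graphs with
$X_a$ exchange, which we do not calculate. They do not affect the leading pole
term, whose rate is $\sigma(pp\to X_a)\,B(X_a\to HH)$.

To find this branching ratio in the GW-2HDM we need $H'\to WW,ZZ$. In the
gaugeless limit these are decays to Goldstone bosons~\cite{LQT}. Let $\chi$ be
$z$ or $\sqrt2\,{\rm Re}\,w^+$. In Eq.~(\ref{eq:2hdm}), $\chi$ joins the heavy
fields in pairs $(b,\tilde b)$, each of which contributes
\begin{equation}\label{eq:pairs}
\frac1{2v^2}\Big[M_b^2(\phi X_b+\chi X_{\tilde b})^2
+M_{\tilde b}^2(\phi X_{\tilde b}-\chi X_b)^2\Big].
\end{equation}
The pairs are $(H',A),(C_1,C_2)$ for $z$, and $(H',C_1),(A,C_2)$ for $w$. The
amplitude is
\begin{align}\label{eq:VV}
v\,\lambda_{H'\chi\chi}(s)={}&\frac{M_{H'}^2\cot2\beta}{8\pi^2v^2}\sum_bk_b
\Big[M_b^2-M_{\tilde b}^2\,\CB_b
+(M_b^2-M_{\tilde b}^2)^2\big(\CC_b(s)-\CC_b(0)\big)\Big]
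+\omega_{H't}\,E_\chi,
\end{align}
where $\CB_b=\CB(s/4M_b^2)$,
\begin{equation}
\CC_b(s)=\int_0^1\!d\rho\int_0^1\!dx\,
\frac{\rho}{\rho M_b^2+(1-\rho)M_{\tilde b}^2-\rho^2x(1-x)s-i0},
\end{equation}
and the top factors, evaluated at $\tau=s/4m_t^2$, are
\begin{equation}
E_z=1+\alpha^2-\CB,\qquad E_w=1+\tfrac12(T-1-\CB).
\end{equation}

The derivation follows the same three steps as before.

\medskip\noindent
(i)~By $SU(2)\times U(1)$, the term $H'U(\phi)$ in Eq.~(\ref{eq:V1}) extends to
$(\phi H'+\chi\tilde X)\,U(R)/R$. Here $R^2=\phi^2+\chi^2$, and $\tilde X$ is
the partner of $H'$, of mass $\tilde M$. The irreducible vertex at $s=0$ is
$2u_{H'}/v^2+\Omega_{H'}/v$. The tadpole graph adds
$-2u_{H'}\tilde M^2/(v^2M_{H'}^2)$. The $\tilde X$--$\chi$ self-energy is
$u_{H'}\tilde M^2/(vM_{H'}^2)$, so the two mixing graphs add
$-2u_{H'}(M_{H'}^2-\tilde M^2)/(v^2M_{H'}^2)$. The total is $\Omega_{H'}/v$.

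\medskip\noindent
(ii)~Two scalar graphs depend on $s$. In both, $H'$ turns into $X_bX_b$. The
pair then annihilates through the quartic vertex $2M_{\tilde b}^2/v^2$ of
Eq.~(\ref{eq:pairs}), or exchanges $X_{\tilde b}$ between two cubic vertices
$(M_b^2-M_{\tilde b}^2)/v$. With the normalization of Eq.~(\ref{eq:j}), they
contribute
\[
\frac{t_{H'bb}}{16\pi^2v^2}\Big[-M_{\tilde b}^2\,\CB_b
+(M_b^2-M_{\tilde b}^2)^2\,\CC_b(s)\Big].
\]

\medskip\noindent
(iii)~For $zz$ the top trace is $4m_t(k_2^2-m_t^2+s/2)$, and the bracket in
Eq.~(\ref{eq:top}) becomes $B_0(s)+sC_0/2$. For $w^+w^-$ the middle line is a
massless $b$ quark and the trace is $4m_t[k_2^2+(k_1^2+k_3^2)/2]$, with one loop
orientation in place of two. The bracket becomes $[B_0(s)-T]/2$ plus a constant.
Here we used $M_b^2\CC_b=T$ when $M_{\tilde b}=0$. Subtracting the values at
$s=0$ gives $E_z-1$ and $E_w-1$.

\medskip
The widths, with all vertices at $s=M_{H'}^2$, are
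\begin{equation}\label{eq:widths}
\Gamma_{HH}=\frac{|\lambda_{H'HH}|^2}{32\pi M_{H'}}
\sqrt{1-\frac{4M_H^2}{M_{H'}^2}},\qquad
\Gamma_{VV}=\frac{|\lambda_{H'zz}|^2+2|\lambda_{H'ww}|^2}{32\pi M_{H'}} .
\end{equation}
We take three inputs from Ref.~\cite{LanePilon}. They are $M_A=M_{H^\pm}$, the
limit $\tan\beta\le0.5$ from charged Higgs searches, and the 13~TeV cross
section $\sigma(pp\to H')=(2.0\mbox{--}7.0)\pb\times\tan^2\beta$ for masses of
$200$--$500\gev$. The consequences are as follows.

\begin{itemize}

\item[(1)] The doublet $\Phi_2$ orthogonal to $\Phi_1$ has quartic coupling
$\lambda_2=M_{H'}^2\cot^2\beta/2v^2$. Its isosinglet $s$ wave is
$-6\lambda_2/16\pi$~\cite{LQT}. The condition $|a_0|\le1/2$ therefore requires
\begin{equation}\label{eq:unit}
M_{H'}\le712\gev\times\tan\beta\le356\gev .
\end{equation}
The sum rule then makes $H'$ the lightest new scalar. The window
$280\gev\le M_{H'}\le2m_t$ covers most of the allowed range in which $H'\to HH$
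is open.

\item[(2)] Throughout this window, and for all $\tan\beta\le0.5$,
\begin{equation}\label{eq:BR}
B(H'\to HH)>8.7\%,\qquad B(H'\to b\bar b)<2\% .
\end{equation}
To show this, let $\Omega_S=\sum_b\omega_{H'b}$. Along the sum rule,
$\Omega_S^2/M_{H'}$ and $\Omega_S$ increase with $M_{H'}$ in the window, and
both decrease with $\tan\beta$. Their smallest values occur at $280\gev$ and
$\tan\beta=0.5$. So $\Omega_S\ge8880\gev^2$, while
$\omega_{H't}\le1125\gev^2<0.127\,\Omega_S$.

All loops are at or below threshold, so $G_b\ge0$. From Eq.~(\ref{eq:BT}),
$\alpha^2=\sum_{n\ge1}(2n+1)c_n\xi^n/2n^2$. Comparing Taylor coefficients shows
that $G_t$ and $E_w$ decrease with $\tau$ and $E_z$ increases. Their values at
$\tau=0$ and $1$ give
\[
1+G_t\ge-0.533,\qquad 0<E_w\le1,\qquad 1\le E_z\le1.468 .
\]
Lowering $M_{\tilde b}$ to zero increases $\CC_b(s)-\CC_b(0)$, so
\[
0\le\CC_b(s)-\CC_b(0)\le(T_b-1)/M_b^2\le\CB_b/M_b^2 .
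\]
In the window $1<M_A^2/M_{H'}^2<2.1$, and hence
$(M_b^2-M_{\tilde b}^2)^2\le M_b^2M_{\tilde b}^2$. The scalar part of
Eq.~(\ref{eq:VV}) is therefore at most $\Omega_S$. It is at least
$0.68\,\Omega_S$, because $\CB_b\le\CB(1/4)<0.187$ and
$\sum_bk_bM_{\tilde b}^2\le\frac53\sum_bk_bM_b^2$. Altogether,
\[
v\lambda_{H'HH}\ge0.932\,\Omega_S,\quad
0.68\le\frac{v\lambda_{H'zz}}{\Omega_S}\le1.187,\quad
0.68\le\frac{v\lambda_{H'ww}}{\Omega_S}\le1.127 .
\]
The square root in Eq.~(\ref{eq:widths}) exceeds $0.45$. It follows that
$\Gamma_{HH}>18\mev$, $\Gamma_{VV}>64\mev$ and $\Gamma_{HH}/\Gamma_{VV}>0.098$.
The other two-body widths are those of an SM scalar times $\tan^2\beta$, apart
from negligible photonic modes. At leading order, with a running mass
$m_b\le3\gev$ and $\alpha_s\simeq0.1$, the $b\bar b$ width is below $1.6\mev$
and the total of $b\bar b$, $gg$, $\tau\tau$ and $c\bar c$ is below $4\mev$.
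This gives Eq.~(\ref{eq:BR}).

\item[(3)] In the window, Eq.~(\ref{eq:unit}) implies $\tan^2\beta>0.154$. With
the lowest production rate quoted above, the leading-order resonant cross
section obeys
\begin{equation}\label{eq:rate}
\sigma(pp\to H'\to HH)>2.0\pb\times0.154\times0.087>26\fb .
\end{equation}
This is more than the whole di-Higgs rate predicted in Ref.~\cite{LanePilon}.

\item[(4)] Table~\ref{tab} shows one of the benchmarks of Ref.~\cite{LanePilon}.
There $\lambda_{H'HH}=43.7\gev$, where that paper has $5.2\gev$ in our
normalization. The resonant di-Higgs cross section is about $90$--$300\fb$. The
$b\bar b$ branching ratio is about $0.5\%$, so the recommended search
$A\to ZH'\to\ell^+\ell^-b\bar b$ loses almost all of its signal.

\end{itemize}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Mode & Scalar loops & Top loop & $\lambda$ (GeV) & $\Gamma$ (MeV) & $B$\\
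\hline
$HH$ & 10730 & 30 & 43.7 & 35 & 0.17\\
$ZZ$ & 8930 & 1470 & 42.3 & 59 & 0.29\\
$W^+W^-$ & 8930 & 940 & 40.1 & 106 & 0.52\\
$b\bar b,\ gg$ & & & & 2 & 0.01\\
\hline
\end{tabular}
\caption{Leading-order decays of $H'$ for $M_{H'}=301\gev$,
$M_A=M_{H^\pm}=400\gev$ and $\tan\beta=0.5$, from
Eqs.~(\ref{eq:main2},\ref{eq:VV},\ref{eq:widths}). The second and third columns
are the contributions to $v\lambda$ in ${\rm GeV}^2$.}
\label{tab}
\end{center}
\end{table}

Equations~(\ref{eq:BR},\ref{eq:rate}) bound the leading-order predictions, not
those of the full theory, and the corrections can be large. The misalignment
angle is $0.13$ at the benchmark. Including it in the top coupling of $H'$ is
one effect of the next order. It alone halves the production rate at the
benchmark, and it reduces the rate about threefold at the unitarity limit for
$M_{H'}=280\gev$. The $W$ and $Z$ masses reduce the phase space for
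$\Gamma_{VV}$, which raises $B(H'\to HH)$. We have not calculated the next order
or fitted LHC data, so we claim no exclusion. Corrections of this size do not
restore the dominance of $b\bar b$, whose width at the benchmark is some two
hundred times smaller than that into boson pairs. In this mass range the
GW-2HDM should be sought as a narrow resonance in $WW$, $ZZ$ and $HH$.

\begin{thebibliography}{99}
\bibitem{GW} E.~Gildener and S.~Weinberg, Phys.\ Rev.\ D {\bf 13} (1976) 3333.
\bibitem{CW} S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D {\bf 7} (1973) 1888.
\bibitem{LP} J.~S.~Lee and A.~Pilaftsis, Phys.\ Rev.\ D {\bf 86} (2012) 035004.
\bibitem{HKO} K.~Hashino, S.~Kanemura and Y.~Orikasa, Phys.\ Lett.\ B {\bf 752}
(2016) 217, arXiv:1508.03245.
\bibitem{LS} K.~Lane and W.~Shepherd, arXiv:1808.07927.
\bibitem{Chway} D.~Chway, T.~H.~Jung, H.~D.~Kim and R.~Dermisek, Phys.\ Rev.\
Lett.\ {\bf 113} (2014) 051801, arXiv:1308.0891.
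\bibitem{ES} K.~Endo and Y.~Sumino, JHEP {\bf 05} (2015) 030, arXiv:1503.02819.
\bibitem{LanePilon} K.~Lane and E.~Pilon, ``Phenomenology of the new light Higgs
bosons in Gildener-Weinberg models,'' arXiv:1909.02111.
\bibitem{FS} Y.~Fujitani and Y.~Sumino, arXiv:1710.08096.
\bibitem{BKS} J.~Braathen, S.~Kanemura and M.~Shimoda, JHEP {\bf 03} (2021) 297,
arXiv:2011.07580.
\bibitem{Slavich} P.~Slavich, ``Revisiting the Higgs-mass calculation in the
scale-invariant THDM,'' arXiv:2602.17643.
\bibitem{EL} E.~J.~Eichten and K.~Lane, arXiv:2209.06632.
\bibitem{BA} N.~Baouche and A.~Ahriche, arXiv:2511.06049.
\bibitem{HMRW} S.~Heinemeyer, M.~M\"uhlleitner, K.~Radchenko and G.~Weiglein,
arXiv:2403.14776.
\bibitem{DGS} G.~Degrassi, R.~Gr\"ober and P.~Slavich, ``Two-loop BSM
contributions to Higgs pair production in the aligned THDM,'' arXiv:2508.11539.
\bibitem{anyHH} H.~Bahl, J.~Braathen, M.~Gabelmann, K.~Radchenko and G.~Weiglein,
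arXiv:2603.28296 and arXiv:2611.03476.
\bibitem{KS} Z.~Komargodski and A.~Schwimmer, JHEP {\bf 12} (2011) 099,
arXiv:1107.3987.
\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D {\bf 16}
(1977) 1519.
\end{thebibliography}

\end{document}
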